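\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,fullpage}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Derbar}{\overline{Der}}
\DeclareMathOperator{\YB}{YB}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\id}{id}
\def\ground{\mathbf{k}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fc{\mathfrak c}
\def\CC{\mathcal C}
\def\QQ{\mathcal Q}
\def\TT{\mathcal T}
\def\PP{\mathcal P}
\def\UU{\mathcal U}
\def\JJ{\mathcal J}
\def\OO{\mathcal O}
\def\LBi{\mathcal L_{\mathrm{T}L_\infty\mathrm{Bi}}}
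\def\LHopf{\mathcal L_{\mathrm{T}A_\infty\mathrm{Hopf}}}

\begin{document}
\title{Quantum $r_\infty$-matrices, triangular $A_\infty$-Hopf algebras and formality of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the quantum Yang-Baxter equation up to coherent homotopy in any dg algebra, and prove that the dg Lie algebra governing its solutions is $L_\infty$-quasi-isomorphic to the one governing classical $r_\infty$-matrices. This formality theorem holds both with and without unitarity. We also quantize all triangular $L_\infty$-bialgebras by homotopy Drinfeld twists, again through a quasi-isomorphism of governing $L_\infty$-algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the quantization of two related homotopy structures: solutions of the classical Yang-Baxter equation up to homotopy, and triangular $L_\infty$-bialgebras.

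\subsection{Homotopy Yang-Baxter equations}
Let $A$ be an associative algebra. If $R=1+\hbar r+\cdots\in (A\otimes A)[[\hbar]]$ satisfies the quantum Yang-Baxter equation (QYBE)
\begin{equation}\label{eq:QYBE}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},
\end{equation}
then $r$ satisfies the classical Yang-Baxter equation (CYBE)
\begin{equation}\label{eq:CYBE}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\end{equation}
Drinfeld \cite{Dr83} proved that every skew-symmetric solution of \eqref{eq:CYBE} comes from a solution of \eqref{eq:QYBE} which is unitary, i.e. $R_{21}R=1$. Etingof and Kazhdan \cite{EK1,EK2} quantized arbitrary solutions, and Enriquez and Etingof \cite{EE} showed that this correspondence is invertible.

In a differential graded (dg) algebra one can ask for \eqref{eq:CYBE} to hold up to an infinite system of coherent homotopies. Such systems, called $r_\infty$-matrices, were introduced by Schedler \cite{Sch} and by Bashkirov and A.~Voronov \cite{BV}. Lazarev, Sheng and Tang \cite{LST} described them by higher derived brackets. The problem of finding the corresponding \emph{quantum} equation, and of quantizing $r_\infty$-matrices, is raised in \cite{Sch} and again in \cite{LST}.

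We define a quantum $r_\infty$-matrix in $A$ as a sequence of flat superconnections on the permutohedra $\Pi_n$, with values in $A^{\otimes n}$, which factorize on the facets. For an ordinary algebra this is exactly the QYBE (Proposition \ref{prop:ordinary}). Quantum $r_\infty$-matrices are the Maurer-Cartan (MC) elements of a dg Lie algebra (dgla) $\QQ(A)$. Classical ones, not assumed skew-symmetric, are the MC elements of a dgla $\CC(A)$. Our main result, Theorem \ref{thm:main}, gives an $L_\infty$-quasi-isomorphism
\[
\CC(A)\longrightarrow\QQ(A)
\]
for every dg algebra $A$, with no finiteness or boundedness assumption. Theorem \ref{thm:unitary} is its unitary counterpart. It follows that every classical $r_\infty$-matrix can be quantized, and that every formal quantum $r_\infty$-matrix comes, up to gauge equivalence, from a unique classical one. For an ordinary $r$-matrix, the Yang-Baxter cohomology of its quantization is computed in all degrees by a classical complex (Corollary \ref{cor:cohomology}).

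The analogous theorem for Lie bialgebras is due to Merkulov \cite{Mer}. It can be proved by lifting the Etingof-Kazhdan formulas along a resolution of the relevant prop \cite{MW}. That argument is not available here, because the dg prop of classical $r_\infty$-matrices has cohomology in negative degrees (Remark \ref{rem:notacyclic}).

\subsection{Triangular $L_\infty$-bialgebras}
A triangular $L_\infty$-bialgebra is an $L_\infty$-algebra with a skew-symmetric $r_\infty$-matrix. Such structures on a graded vector space $\g$ are governed by an $L_\infty$-algebra $\LBi(\g)$ found in \cite{LST}. It is suggested there that their quantization might take the form of a quasi-isomorphism as in \cite{Mer}, once triangular $A_\infty$-Hopf algebras are defined.

An ordinary triangular quantized enveloping algebra is a twist of a cocommutative one \cite{Dr90}, and the program of \cite{BV} asks for a homotopy version of twisting. Accordingly, we define a triangular $A_\infty$-Hopf algebra as a cocommutative dg Hopf algebra with a homotopy twist. Theorem \ref{thm:unitary} supports this definition: every unitary quantum $r_\infty$-matrix comes from a homotopy twist, uniquely up to gauge equivalence. In Theorem \ref{thm:hopf} we construct the required quasi-isomorphism out of $\LBi(\g)$. We do not compare this definition with one based on a resolution of the prop of triangular bialgebras, and we do not treat the odd shifts considered in \cite{LST}.

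\subsection{Strict models}
The main theorem is proved by constructing one complex $W$, homotopy equivalent to $A$, with a \emph{strict} solution $R$ of the QYBE. The whole dgla $\CC(A)$ acts on $W$ by symmetries of $R$. A classical $r_\infty$-matrix therefore deforms the differential of $W$ and leaves $R$ unchanged. We show that these deformations account for all homotopy deformations of $(W,R)$.

Several ingredients are borrowed. The idea of applying Etingof-Kazhdan quantization to the Harrison complex of a Gerstenhaber algebra is Tamarkin's \cite{Tam,Hin}. The shuffle bracket is due to Fresse \cite{Fre}. Permutohedra were used for the groups attached to the QYBE in \cite{BEER}. Proposition \ref{prop:twist} is a dg version of the formality theorem for twists of Calaque \cite{Cal} and Halbout \cite{Hal}, and Lemma \ref{lem:push} is an instance of Th.~Voronov's thick morphisms \cite{Vor}. We include proofs of these two statements in the form that we need.

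\subsection{Notation and conventions}
The ground field $\ground$ has characteristic zero and gradings are cohomological. Dg algebras (dgas) are unital, and are regarded as dglas under the commutator. The letters $T$, $S$, $U$ denote tensor, symmetric and enveloping algebras, and a bar denotes the augmentation ideal. The flip of two tensor factors is $\tau$. Koszul signs are suppressed. The symbol $\pm$ stands for a further sign that depends only on the numbers of letters or tensor factors involved.

As in \cite{LST}, a complete cdga $\OO$ is a local pro-Artinian commutative dga with maximal ideal $\OO_{\geq1}$, and tensor products with it are completed. An MC element of an $L_\infty$-algebra $L$ \emph{with values in} $\OO$ is an MC element of $\OO_{\geq1}\otimes L$. An $L_\infty$-map $f$ is the same as a natural transformation $f_*$ of MC functors \cite[Section 2]{LST}. If $f$ is a quasi-isomorphism, then $f_*$ is bijective on gauge equivalence classes \cite{Kon,GLTS}.

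\section{Classical and quantum $r_\infty$-matrices}

In this section we define the two dglas to be compared.

\subsection{The shuffle bracket}
We will use the following result twice.

\begin{prop}[{\cite[Section 3]{Fre}, \cite[Section 1.4]{Saf}}]\label{prop:shuffle}
Let $B$ be a commutative dg algebra, possibly without unit, with a Poisson bracket of degree $-k$. Equip the bar construction $T(B[1])$ with the shuffle product $*$ and the deconcatenation coproduct. Set
\[
\{u,v\}=\sum\pm\,(u'*v')\,\{a,b\}\,(u''*v''),
\]
where the sum is over all ways of writing $u=u'au''$ and $v=v'bv''$ with $a,b$ single letters. This is a Poisson bracket of degree $1-k$, compatible with the differential, and the coproduct is a map of Poisson algebras.
\end{prop}

Let $\g$ be a dgla, and take $B=\g[-2]$ with the zero product. Then $T(\g[-1])$ acquires a Poisson bracket of degree $-1$. Its subalgebra generated by one-letter words is $S(\g[-1])$ with the Schouten bracket. We obtain dglas
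\[
\CC(\g)=\prod_{n\geq1}(\g[-1])^{\otimes n}[1]\ \supset\ \CC^u(\g)=\prod_{n\geq1}S^n(\g[-1])[1].
\]

\begin{defi}
A \emph{classical $r_\infty$-matrix} in $\g$ is an MC element of $\CC(\g)$. It is \emph{unitary} if it belongs to $\CC^u(\g)$.
\end{defi}

Thus a classical $r_\infty$-matrix is a sequence of elements $r_n\in\g^{\otimes n}$ of degree $2-n$. The component $r_1$ only twists the differential. If $r_1=0$, then $dr_2=0$, and $\pm dr_3$ is the left hand side of \eqref{eq:CYBE} for $r_2$. The unitary solutions with $r_1=0$ are the $2$-shifted $r_\infty$-matrices of \cite{LST}.

\begin{rem}\label{rem:notacyclic}
Let $z(x\otimes y\otimes w)=[[x,w],y]$ and write $r_2=\sum a_i\otimes b_i$. The map $z$ takes the three terms of \eqref{eq:CYBE} to $-c$, $0$ and $c$, where $c=\frac12\sum[[a_i,a_j],[b_i,b_j]]$. Hence $z(r_3)$ is a nonzero cocycle of degree $-1$ in the dg prop of Lie (or associative) algebras with a classical $r_\infty$-matrix having $r_1=0$. Give $r_n$ weight $n-1$. There is nothing of weight $2$ and degree $-2$, so $z(r_3)$ is not a coboundary.
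\end{rem}

\subsection{Superconnections on permutohedra}
Let $\Pi_n$ be the space of $n$-tuples $(x_1,\dots,x_n)$ of real numbers, modulo translations, such that the gaps $t_1,\dots,t_{n-1}$ between consecutive points are at most $1$. It is a ball of dimension $n-1$, glued from $n!$ cubes with coordinates $t_i$, one for each ordering of the points. This is the cubical subdivision of the permutohedron. The boundary is the union of the facets
\[
F_{I|J}=\Big\{\min_{j\in J}x_j-\max_{i\in I}x_i=1\Big\}\cong\Pi_p\times\Pi_q,
\]
where $\{1,\dots,n\}=I\sqcup J$, $|I|=p>0$ and $|J|=q>0$. The identification uses the increasing enumerations of $I$ and $J$. Two distinct facets are either disjoint or of the form $F_{I|J\sqcup K}$ and $F_{I\sqcup J|K}$.

Let $\Omega(\Pi_n)$ be the cdga of compatible families of polynomial differential forms on the cubes, with coefficients in $\ground$. By the polynomial de Rham theorem \cite{Sul}, the restriction $\Omega(\Pi_n)\to\Omega(\partial\Pi_n)$ is onto. Its kernel $\Omega_0(\Pi_n)$ has one-dimensional cohomology, in degree $n-1$, detected by integration. The symmetric group $\mathbb S_n$ acts on this cohomology by the sign.

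\begin{defi}
Let $A$ be a dga. The dgla $\QQ(A)$ consists of the sequences $\alpha_n\in\Omega(\Pi_n)\otimes A^{\otimes n}$, $n\geq1$, such that
\begin{equation}\label{eq:fact}
\alpha_n|_{F_{I|J}}=\alpha_I+\alpha_J
\end{equation}
for all facets. Here $\alpha_I$ is $\alpha_p$, pulled back from $\Pi_p$ and placed in the tensor factors indexed by $I$, and similarly for $\alpha_J$. The differential and the commutator are taken for each $n$ separately. The sub-dgla $\QQ^u(A)$ consists of the sequences in which every $\alpha_n$ is $\mathbb S_n$-invariant.

A \emph{quantum $r_\infty$-matrix} in $A$ is an MC element of $\QQ(A)$ with values in a complete cdga. It is \emph{unitary} if it belongs to $\QQ^u(A)$.
\end{defi}

The commutator preserves \eqref{eq:fact} because elements in disjoint sets of tensor factors commute. The next result justifies the definition.

\begin{prop}\label{prop:ordinary}
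Let $A$ and $\OO$ be concentrated in degree zero. Parallel transport along $\Pi_2$ gives a bijection between gauge equivalence classes of quantum $r_\infty$-matrices with values in $\OO$ and solutions $R\in1+\OO_{\geq1}\otimes A^{\otimes 2}$ of the QYBE, taken up to conjugation by $u\otimes u$ with $u\in1+\OO_{\geq1}\otimes A$. The same holds for $\QQ^u(A)$ and unitary solutions.
\end{prop}

\begin{proof}
Each $\alpha_n$ is a flat connection on a ball. So $\alpha_n=-dg_n\,g_n^{-1}$ for a unique function $g_n$ equal to $1$ at the vertex $(1,2,\dots,n)$. Let $R$ be the value of $g_2$ at the other end of $\Pi_2$. Consider an edge of the permutohedron along which $x_i$ overtakes $x_j$, where $i<j$. By \eqref{eq:fact}, transport along this edge is $R_{ij}$. The two halves of the hexagon $\partial\Pi_3$ give \eqref{eq:QYBE}. Moreover,
\begin{equation}\label{eq:transport}
g_n|_{F_{I|J}}=g_Ig_J\,c_{I|J},
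\end{equation}
where $c_{I|J}$ is the product of the $R_{ij}$ along a shortest edge path from the base vertex to the facet.

Conversely, given $R$, put $\alpha_2=-\log R\,ds$, where $s=(1+x_1-x_2)/2$. Suppose that $\alpha_m$ is defined for $m<n$. Then \eqref{eq:fact} defines a flat connection on $\partial\Pi_n$. Its monodromy is trivial, by the QYBE if $n=3$ and by simple connectivity if $n>3$. Choose a horizontal section $g\equiv1$ modulo $\OO_{\geq1}$, extend it to $\Pi_n$, and set $\alpha_n=-dg\,g^{-1}$.

A gauge transformation is a sequence of functions $u_n\equiv 1$ with $u_n|_{F_{I|J}}=u_Iu_J$. It conjugates $R$ by $u_1\otimes u_1$. If the solutions attached to $\alpha$ and $\alpha'$ are conjugate by $u\otimes u$, then by \eqref{eq:transport} the functions $u_n=g_n'u^{\otimes n}g_n^{-1}$ form a gauge transformation from $\alpha$ to $\alpha'$.

Finally, invariance of $\alpha_2$ implies $R_{21}R=1$. If $R_{21}R=1$, then $-\log R\,ds$ is invariant, and in the inductive step we can average $g$ and its extension over $\mathbb S_n$. If $\alpha$ and $\alpha'$ are invariant, so is $u_n$. Indeed, its translates all take $\alpha_n$ to $\alpha'_n$ and equal $u^{\otimes n}$ at the base vertex.
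\end{proof}

\begin{rem}
Identifying the faces of $\Pi_n$ with the same sequence of block sizes gives the Salvetti complex \cite{Sal}, a classifying space of the braid group. Thus a quantum $r_\infty$-matrix in $\End(E)$ describes homotopy coherent actions of the braid groups on the complexes $E^{\otimes n}$, compatible with juxtaposition. The form $\alpha_3$ provides a homotopy between the two sides of the QYBE. The form $\alpha_4$ relates the copies of this homotopy on the eight hexagons of $\Pi_4$, as in Zamolodchikov's tetrahedron equation.
\end{rem}

\section{Braided modules and the Yang-Baxter complex}

In this section we extend the construction of $\QQ(A)$ to complexes carrying a strict solution of the QYBE, and find a small model for the result.

\subsection{Bigraded complexes}
The complexes that we build from a dga or a dgla have two gradings. The \emph{internal} degree and the differential $d$ come from the algebra. The \emph{external} degree and the differential $\partial$ come from suspensions, differential forms and bar constructions. For example, an $n$-letter word in $\CC(A)$ has external degree $n-1$, and the external degree in $\QQ(A)$ is the degree of a form.

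A \emph{strong equivalence} is a $\partial$-homotopy equivalence of bidegree zero in which all maps and homotopies preserve the internal degree and commute with $d$. The word \emph{contractible} is understood in the same sense. A \emph{bigraded $L_\infty$-map} of bigraded dglas is an $L_\infty$-map for $\partial$ whose $k$-th component has internal degree $0$, has external degree $1-k$, and commutes with $d$.

We always compute with bihomogeneous elements. The dglas $\CC(A)$ and $\QQ(A)$ are recovered by taking the product over external degrees. These degrees are nonnegative, so a bigraded $L_\infty$-map extends to the products. It is then an $L_\infty$-map for $d+\partial$, and it is a quasi-isomorphism if its linear part is a strong equivalence.

\begin{lem}\label{lem:perturb}
Consider bigraded complexes $L=\prod_{n\geq1}L_n$ such that $d$ preserves $n$ and $\partial=\partial_0+\partial'$, where $\partial_0$ preserves $n$ and $\partial'$ strictly raises it.
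\begin{enumerate}
\item A triangular map of such complexes is a strong equivalence if its diagonal entries are. The same holds for direct sums $\bigoplus_{n\geq0}L_n$ in which $\partial'$ strictly lowers $n$.
\item Let $L$ be a dgla and $P=\prod P_n$ a sub-dgla. Suppose that $(L_n,\partial_0)=P_n\oplus N_n$ with $N_n$ contractible. Then there is a bigraded $L_\infty$-map $\kappa:L\to P$ whose linear part $\kappa_1$ is the identity on $P$ and is homotopy inverse to the inclusion. It is given by universal formulas in the bracket, $\partial'$, the projections onto $P_n$ and the contractions of $N_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the basic perturbation lemma to the cone. The perturbation series converges in the first case and is locally finite in the second.

For (2), the same lemma gives a deformation retraction of $(L,\partial)$ onto $P$. The homotopy vanishes on $P$ and $\partial'P\subset P$, so the inclusion and the differential of $P$ are unchanged. The homotopy transfer theorem \cite{Ber} extends the projection to an $L_\infty$-map to the transferred structure on $P$. This structure is the original one, since $P$ is closed under the bracket and killed by the homotopy. All operators in the transfer formulas are bihomogeneous and commute with $d$.
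\end{proof}

\subsection{Braided modules}
Fix a dga $A$.

\begin{defi}
A \emph{braided $A$-module} is a bigraded complex $X$ of right $A$-modules with an $A\otimes A$-linear automorphism $R$ of the bigraded complex $X\otimes X$ satisfying the QYBE. A morphism $\iota:X\to Y$ is a map of complexes of modules such that $\iota\otimes\iota$ intertwines the operators $R$.
\end{defi}

The operator $\tau R$ generates an action of the braid group on $X^{\otimes n}$. Let $\beta_{I|J}$ be the shortest positive braid that moves the strands starting in $I$ to the first $p$ positions. For a morphism $\iota:X\to Y$, let $\Hom_n(X,Y)$ be the bigraded complex of $A^{\otimes n}$-linear maps $X^{\otimes n}\to Y^{\otimes n}$. Define $\QQ(X,Y)$ as the bigraded complex of sequences $\alpha_n\in\Omega(\Pi_n)\otimes\Hom_n(X,Y)$ such that
\begin{equation}\label{eq:twistedfact}
\alpha_n|_{F_{I|J}}=\beta_{I|J}^{-1}\big(\alpha_p\otimes\iota^{\otimes q}+\iota^{\otimes p}\otimes\alpha_q\big)\beta_{I|J}.
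\end{equation}
For $\iota=\id$ this is a dgla. Denote by $V$ the module $A$ with $R=1$. Then $\QQ(V,V)=\QQ(A)$.

For $f\in\Hom_n(X,Y)$ set
\begin{equation}\label{eq:b}
bf=\sum_{i=1}^{n+1}\pm\Big(\beta_{\hat\imath|i}^{-1}(f\otimes\iota)\beta_{\hat\imath|i}-\beta_{i|\hat\imath}^{-1}(\iota\otimes f)\beta_{i|\hat\imath}\Big).
\end{equation}
Here $\hat\imath$ is the complement of $i$. The sign compares the boundary orientation of $F_{\hat\imath|i}\cong\Pi_n$ with the chosen orientation of $\Pi_n$. The \emph{Yang-Baxter complex} is
\[
\YB(X,Y)=\prod_{n\geq1}\Hom_n(X,Y)[1-n],
\]
with external differential $\partial+b$. For a braided vector space this is Eisermann's complex \cite{Eis}, shifted by one. If $R=1$, then $b=0$. In particular $\YB(V,V)=\CC(A)$ as complexes.

\begin{lem}\label{lem:integration}
\begin{enumerate}
\item There is a natural identification
\[
\QQ(X,Y)\cong\prod_{n\geq1}\Omega_0(\Pi_n)\otimes\Hom_n(X,Y)
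\]
under which $\partial$ is the tensor product differential plus terms raising $n$.
\item The map $\int:\alpha\mapsto(\int_{\Pi_n}\alpha_n)_n$ is a strong equivalence $\QQ(X,Y)\to\YB(X,Y)$.
\item For $X=Y=V$ it restricts to a strong equivalence $\QQ^u(A)\to\CC^u(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\alpha_m$ satisfying \eqref{eq:twistedfact} are given for $m<n$. The values prescribed for $\alpha_n$ on $F_{I|J\sqcup K}$ and $F_{I\sqcup J|K}$ agree on the intersection. Indeed, $\iota$ intertwines the braid actions, and
\[
(1\otimes\beta_{J|K})\beta_{I|J\sqcup K}=(\beta_{I|J}\otimes1)\beta_{I\sqcup J|K},
\]
since both sides are reduced positive lifts of the same permutation. So these values define a form on $\partial\Pi_n$. Choose linear degree-preserving sections $e_n:\Omega(\partial\Pi_n)\to\Omega(\Pi_n)$. The identification is $\alpha\mapsto(\alpha_n-e_n(\alpha_n|_{\partial\Pi_n}))_n$.

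(2) Apply Stokes' formula to $\alpha_{n+1}$. A form pulled back from one factor of $\Pi_p\times\Pi_q$ has zero integral unless the other factor is a point. So only the facets $F_{\hat\imath|i}$ and $F_{i|\hat\imath}$ contribute. They induce opposite orientations on $\Pi_n$, because the outward direction is that of increasing $x_i$ on the first and of decreasing $x_i$ on the second. This gives \eqref{eq:b}. Thus $\int$ intertwines the differentials, and $(\partial+b)^2=0$ because $\int$ is onto. By (1), $\int$ is triangular, and its diagonal entries are induced by the homotopy equivalences $\Omega_0(\Pi_n)\to\ground[1-n]$. Now use Lemma \ref{lem:perturb}(1).

(3) Choose the $e_n$ and these homotopy equivalences to be $\mathbb S_n$-equivariant, and take invariants. The sign-isotypic part of $A^{\otimes n}[1-n]$ is $S^n(A[-1])[1]$.
\end{proof}

\section{The strict model and the formality theorem}

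In this section we construct a braided module $W$, homotopy equivalent to $V$, on which $\CC(A)$ acts by symmetries. We then deduce the main result.

\subsection{Etingof-Kazhdan quantization}
Let $\fc$ be a Lie bialgebra with cobracket $\delta x=x'\otimes x''$. A \emph{Drinfeld-Yetter module} is a $\fc$-module $X$ with a Lie coaction $\rho(w)=w_{-1}\otimes w_0\in\fc\otimes X$ such that
\begin{equation}\label{eq:DY}
\rho(x\cdot w)=[x,w_{-1}]\otimes w_0+w_{-1}\otimes x\cdot w_0+x'\otimes x''\cdot w.
\end{equation}
The operator $\mathbf r(v\otimes w)=w_{-1}\cdot v\otimes w_0$ on $X\otimes X$ satisfies the CYBE.

\begin{theorem}[\cite{EK1,EK2}; see also \cite{ATL,Sev}]\label{thm:EK}
There are universal formulas with the following properties.
\begin{enumerate}
\item They define a solution $1+\sum_{k\geq1}\hbar^kR^{(k)}$ of the QYBE on every Drinfeld-Yetter module, with $R^{(1)}=\mathbf r$. Each $R^{(k)}$ is a finite linear combination of composites of permutations, $k$ brackets or actions, and $k$ cobrackets or coactions.
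\item They define a Hopf algebra structure on $S(\fc)[[\hbar]]$ which reduces to $U\fc$ modulo $\hbar$, has undeformed unit and counit, and satisfies $\Delta-\Delta^{\rm op}=\hbar\delta+O(\hbar^2)$ on $\fc$. On given symmetric powers, the coefficient of $\hbar^k$ in each structure map is a finite linear combination of composites of permutations, brackets and $k$ cobrackets.
\end{enumerate}
\end{theorem}

These are identities in the corresponding props, so they hold for bigraded complexes as well.

Let $B$ be as in Proposition \ref{prop:shuffle} with $k=1$, and let $I$ be the augmentation ideal of $T(B[1])$. As for any commutative Poisson bialgebra, the space of indecomposables
\[
\fc(B)=I/(I*I)
\]
is a dg Lie bialgebra, with cobracket induced by $\Delta-\Delta^{\rm op}$. We write its elements as $[b_1|\cdots|b_p]$. The cobracket preserves the total number of letters and the bracket lowers it by one. The one-letter words form the sub-dgla $B[1]$, on which the cobracket vanishes.

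\subsection{The strict model}
Put $G=T(A[-1])$, so that $\CC(A)=\overline G[1]$ as a bigraded dgla. The dgla $A$ acts on $V=A$ by left multiplication, and we form the semidirect product $A\ltimes V$ with $V$ abelian. In $\overline T((A\ltimes V)[-1])$, the words with a letter from $V$ in a non-final position span a Poisson ideal. The quotient is
\[
\overline G\oplus M,\qquad M=G\otimes V[-1].
\]
Here $M$ is the free $G$-module on $V[-1]$, products and brackets of two elements of $M$ vanish, and
\begin{equation}\label{eq:lastletter}
\{x_1\cdots x_k,\,1\otimes v\}=\pm\,x_1\cdots x_{k-1}\otimes x_kv.
\end{equation}

The Lie bialgebra $\fc(\overline G\oplus M)$ is graded by the number of letters from $M$. Its degree $0$ part is $\fc:=\fc(\overline G)$. Let $W$ be its degree $1$ part. The bracket $\fc\otimes W\to W$ and the component $\rho:W\to\fc\otimes W$ of the cobracket make $W$ a Drinfeld-Yetter module, since \eqref{eq:DY} is a component of the cocycle identity. The construction is functorial and linear in the Lie module $V$. So right multiplication on $V$ makes $W$ a right $A$-module, and the action and the coaction are $A$-linear.

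\begin{lem}\label{lem:W}
As a complex of right $A$-modules, $W=K\otimes V$, where $K=T(\overline G[1])\otimes G$ is the bar resolution of $\ground$ over $G$. The coaction is
\begin{equation}\label{eq:coaction}
\rho\big([g_1|\cdots|g_p]\,m\big)=\sum_{i=1}^p[g_1|\cdots|g_i]\otimes[g_{i+1}|\cdots|g_p]\,m,\qquad m\in G\otimes V.
\end{equation}
In particular, $W$ is the direct sum of $V$ and a naturally contractible complex of $A$-modules.
\end{lem}

\begin{proof}
Let $u,v$ be words in $\overline G[1]$ and let $m$ be a letter from $M[1]$. Then $v*(um)$ equals $\pm umv$ plus words with fewer letters after $m$. Hence the words with one letter from $M$ form a free module over the shuffle algebra $T(\overline G[1])$, generated by the words ending in that letter. The latter span a subcomplex, equal to $K\otimes V$, which therefore maps isomorphically onto $W$. Formula \eqref{eq:coaction} is deconcatenation. The last statement follows from the standard contraction of $K$.
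\end{proof}

We call $p$ the \emph{length} of $[g_1|\cdots|g_p]\,m$ and of $[g_1|\cdots|g_p]$, and extend length additively to tensor products.

\begin{prop}\label{prop:model}
The operator $R=1+\sum_{k\geq1}R^{(k)}$ makes $W$ a braided $A$-module, and the inclusion $\iota:V\to W$ is a morphism. The constant $0$-forms
\[
\psi(x)_n=\sum_{i=1}^n1^{\otimes(i-1)}\otimes(x\cdot{-})\otimes1^{\otimes(n-i)},\qquad x\in\overline G[1]\subset\fc,
\]
define a map of bigraded dglas $\psi:\CC(A)\to\QQ(W,W)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:EK}(1), $R^{(k)}$ lowers length by $k$. So the series is locally finite, and $R$ is an invertible solution of the QYBE. It is the identity in length zero, and in particular on $V\otimes V$.

Since $\delta x=0$, the action of $x$ is compatible with the bracket, the cobracket, the action and, by \eqref{eq:DY}, the coaction. Hence $\psi(x)_2$ commutes with every $R^{(k)}$. It follows that $\psi(x)_n$ commutes with all braids, which gives \eqref{eq:twistedfact}. The map $\psi$ is a dgla map because $W$ is a dg module.
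\end{proof}

\subsection{Formality}
Evaluation at $1\otimes\cdots\otimes1$ identifies $\YB(V,W)$ with $\prod_n W^{\otimes n}[1-n]$. The following key lemma shows that the action of $\CC(A)$ on $W$ produces all cohomology classes of this complex.

\begin{lem}\label{lem:key}
Let $\varphi:\CC(A)\to\YB(V,W)$ be the map $x\mapsto(x\cdot1,0,0,\dots)$. On $n$-letter words, $\varphi$ is homotopic to $\pm\iota_*$, where $\iota_*:\YB(V,V)\to\YB(V,W)$ is the inclusion. The sign depends only on $n$.
\end{lem}

\begin{proof}
For $w\in W^{\otimes l}$ let $w^{(i)}$ be obtained by inserting $1\in V$ in position $i$. Formula \eqref{eq:b} reads
\[
bw=\sum_{i=1}^{l+1}\pm\Big((R_{i,l+1}\cdots R_{i,i+1})^{-1}-(R_{1,i}\cdots R_{i-1,i})^{-1}\Big)w^{(i)}.
\]
Suppose that the first factor of $w$ has length one and the others have length zero. Terms lowering length by two or more then vanish, so
\[
bw=\sum_{i}\pm\Big(\sum_{j<i}\mathbf r_{ji}-\sum_{j>i}\mathbf r_{ij}\Big)w^{(i)}.
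\]
The operator $\mathbf r$ applies the coaction to its second argument, and the coaction vanishes in length zero. Only the term with $i=1$, $j=2$ survives:
\begin{equation}\label{eq:bw}
bw=\pm\,\mathbf r_{12}(1\otimes w).
\end{equation}

For a word $x=x_1\cdots x_n$ define the following elements of $W^{\otimes(n-k+1)}$, in which $x_k,\dots,x_n$ are regarded as elements of $V$:
\begin{align*}
\varphi_k(x)&=\big([\,]\,x_1\cdots x_{k-1}\otimes x_k\big)\otimes x_{k+1}\otimes\cdots\otimes x_n,&&1\leq k\leq n,\\
\eta_k(x)&=\big([x_1\cdots x_{k-1}]\,1\otimes x_k\big)\otimes x_{k+1}\otimes\cdots\otimes x_n,&&2\leq k\leq n.
\end{align*}
Here $[x_1\cdots x_{k-1}]$ is a single letter from $\overline G[1]$. We have $\varphi_1=\iota_*$, and $\varphi_n=\pm\varphi$ by \eqref{eq:lastletter}. The bar differential gives $\partial\eta_k=\pm\varphi_k$. By \eqref{eq:bw}, \eqref{eq:coaction} and \eqref{eq:lastletter},
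\[
b\eta_k(x)=\pm\big((x_1\cdots x_{k-1})\cdot1\big)\otimes x_k\otimes\cdots\otimes x_n=\pm\varphi_{k-1}(x).
\]
Thus $(\partial+b)\eta_k=\pm\varphi_k\pm\varphi_{k-1}$, and a signed sum of the $\eta_k$ is the required homotopy.
\end{proof}

\begin{theorem}\label{thm:main}
For every dga $A$ there is an $L_\infty$-quasi-isomorphism
\[
\UU:\CC(A)\to\QQ(A).
\]
It is bigraded and natural in $A$. For suitable orientations of the $\Pi_n$, independent of $A$, its linear part satisfies $\int\circ\,\UU_1=\id$.
\end{theorem}

\begin{proof}
Let $P_n\subset\Hom_n(W,W)$ consist of the endomorphisms preserving $V^{\otimes n}$. Let $\PP\subset\QQ(W,W)$ be the sub-dgla of sequences with values in the $P_n$. Restriction to $V^{\otimes n}$ is a dgla map $\pi:\PP\to\QQ(A)$.

Braids preserve $V^{\otimes n}$, so Lemma \ref{lem:integration}(1) identifies $\PP$ with $\prod\Omega_0(\Pi_n)\otimes P_n$. By Lemma \ref{lem:W}, $W^{\otimes n}=V^{\otimes n}\oplus W_n'$ with $W_n'$ contractible. Hence $P_n$ has the contractible complement $\Hom_{A^{\otimes n}}(V^{\otimes n},W'_n)$. Lemma \ref{lem:perturb}(2) gives a bigraded $L_\infty$-map $\kappa:\QQ(W,W)\to\PP$. We set
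\[
\UU=\pi\circ\kappa\circ\psi.
\]

Let $\iota^*:\QQ(W,W)\to\QQ(V,W)$ be the restriction. On $\PP$ we have $\iota^*=\iota_*\pi$, and $\kappa_1$ is homotopic to the identity of $\QQ(W,W)$. Therefore $\iota_*\UU_1$ is homotopic to $\iota^*\psi$. A $0$-form on $\Pi_n$ has zero integral for $n>1$, so $\int\iota^*\psi=\varphi$. By Lemma \ref{lem:key}, $\iota_*\int\UU_1$ is homotopic to $\pm\iota_*$ on $n$-letter words.

The map $\iota_*:\YB(V,V)\to\YB(V,W)$ is a strong equivalence, by Lemmas \ref{lem:W} and \ref{lem:perturb}(1). The external differential of $\YB(V,V)=\CC(A)$ is zero. It follows that $\int\UU_1=\pm\id$ on $n$-letter words. The sign is $+$ for $n=1$, and for $n>1$ we absorb it in the orientation of $\Pi_n$. By Lemma \ref{lem:integration}(2), $\UU_1$ is a strong equivalence.

It remains to check naturality. A dga map $A\to A'$ induces a map $W\to W'$ compatible with $R$, the actions and the contractions. Call elements of $\QQ(W,W)$ and $\QQ(W',W')$ related if they are intertwined by the maps $W^{\otimes n}\to (W')^{\otimes n}$. The maps $\psi$ take $x$ and its image to related elements, and every operation in the formula for $\kappa$ preserves this relation. Applying $\pi$ gives the claim.
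\end{proof}

From now on we use these orientations.

\begin{cor}\label{cor:quantization}
Let $A$ be a dga.
\begin{enumerate}
\item For every complete cdga $\OO$, the map $\UU_*$ is a bijection between gauge equivalence classes of classical and quantum $r_\infty$-matrices in $A$ with values in $\OO$.
\item For every classical $r_\infty$-matrix $(r_n)_{n\geq2}$ in $A$ there is a quantum $r_\infty$-matrix $\alpha$ with values in $\ground[[\hbar]]$ such that $\alpha_1=0$ and
\[
\int_{\Pi_n}\alpha_n=\hbar^{n-1}r_n+O(\hbar^n),\qquad n\geq2.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the homotopy invariance of MC moduli. For (2), note that $r_\hbar=\sum\hbar^{n-1}r_n$ is an MC element, and put $\alpha=\UU_*(r_\hbar)$. The part of $\UU_k(r_\hbar,\dots,r_\hbar)$ of external degree $e$ is a multiple of $\hbar^{e+k-1}$, and it vanishes for $e=0$.
\end{proof}

\begin{cor}\label{cor:cohomology}
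Let $r$ be a solution of the CYBE in an ordinary algebra $A$, and let $R$ be the solution of the QYBE corresponding to $\UU_*(\hbar r)$. Then the Yang-Baxter complex of $R$ over $\ground[[\hbar]]$ is quasi-isomorphic to $(\CC(A)[[\hbar]],\hbar\{r,-\})$.
\end{cor}

\begin{proof}
Put $\alpha=\UU_*(\hbar r)$. Twisting $\UU$ gives a chain map from the second complex to $(\QQ(A)[[\hbar]],\partial+[\alpha,-])$. It is a quasi-isomorphism, since it equals $\UU_1$ modulo $\hbar$. In the notation of Proposition \ref{prop:ordinary}, the substitution $\gamma_n\mapsto g_n^{-1}\gamma_ng_n$ turns $\partial+[\alpha,-]$ into $\partial$. By \eqref{eq:transport}, it turns \eqref{eq:fact} into \eqref{eq:twistedfact} for the braiding $\tau R$. Now apply Lemma \ref{lem:integration}(2) over $\ground[[\hbar]]$.
\end{proof}

\section{Homotopy twists and unitary $r_\infty$-matrices}

Unitary solutions of the QYBE are usually obtained from Drinfeld twists. In this section we show that the same is true up to homotopy, and prove the unitary formality theorem.

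\begin{defi}
Let $H$ be a dg bialgebra. The dgla $\TT(H)$ consists of the sequences $\alpha_n\in\Omega([0,1]^{n-1})\otimes H^{\otimes n}$, $n\geq1$, such that
\[
\alpha_n|_{t_i=0}=\Delta_i\alpha_{n-1},\qquad\alpha_n|_{t_i=1}=\alpha_i\otimes1+1\otimes\alpha_{n-i},
\]
where $\Delta_i$ is the coproduct in the $i$-th factor. A \emph{homotopy twist} for $H$ is an MC element of $\TT(H)$ with values in a complete cdga.
\end{defi}

A primitive element $x$ defines the constant sequence $\sum_i1\otimes\cdots\otimes x\otimes\cdots\otimes1$. In this way the primitive elements form a sub-dgla of $\TT(H)$.

Suppose that $H$ is cocommutative. Identify $[0,1]^{n-1}$ with the cube $x_1\leq\cdots\leq x_n$ of $\Pi_n$. The restriction of $\alpha_n$ to $t_i=0$ is invariant under the transposition $(i,i+1)$. So $\alpha_n$ extends uniquely to an invariant form on $\Pi_n$, and the conditions at $t_i=1$ become \eqref{eq:fact}. We obtain a dgla map
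\begin{equation}\label{eq:TtoQ}
\TT(H)\to\QQ^u(H).
\end{equation}

\begin{rem}
In degree zero, let $J$ be the parallel transport of $\alpha_2$. Flatness on the square gives the twist equation $J_{23}(1\otimes\Delta)(J)=J_{12}(\Delta\otimes1)(J)$. The map \eqref{eq:TtoQ} becomes $R=J_{21}J^{-1}$.
\end{rem}

The boundary values prescribed for $\alpha_n$ agree on faces of codimension two, by coassociativity and because $\Delta1=1\otimes1$. So the proof of Lemma \ref{lem:integration} applies, with cubes in place of permutohedra. It gives an identification $\TT(H)\cong\prod\Omega_0([0,1]^{n-1})\otimes H^{\otimes n}$ and a strong equivalence
\begin{equation}\label{eq:cobar}
\int:\TT(H)\to\Cob(H):=\prod_{n\geq1}H^{\otimes n}[1-n].
\end{equation}
Stokes' formula now produces the cobar differential $f\mapsto1\otimes f+\sum_i(-1)^i\Delta_if+(-1)^{n+1}f\otimes1$ in place of $b$.

\begin{prop}\label{prop:twist}
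For every dgla $\g$ there is a bigraded $L_\infty$-map $\JJ:\CC^u(\g)\to\TT(U\g)$. Its linear part is a strong equivalence, and restricts on $\g$ to the inclusion of primitive elements. Its components are universal formulas in the bracket of $\g$; in particular they commute with all derivations of $\g$.
\end{prop}

\begin{proof}
In this proof $G=S(\g[-1])$ and $\fc=\fc(\overline G)$. Consider a composite of $l$ brackets and $k$ cobrackets, applied to an element of $\fc^{\otimes p}$ of length $N$. The result has $p+k-l$ tensor factors and length $N-l$, so it vanishes for $k>N$. We may therefore put $\hbar=1$ in Theorem \ref{thm:EK}(2). This gives a dg Hopf algebra $H=S(\fc)$. The cobracket vanishes on $\g\subset\overline G[1]$, so by functoriality there are Hopf algebra maps $U\g\to U(\overline G[1])\to H$. They give dgla maps
\[
\CC^u(\g)\xrightarrow{\ \psi\ }\TT(H)\hookleftarrow\TT(U\g).
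\]

Call the number of letters from $\g$ the \emph{weight}. In each weight, the complexes $\fc$, $H$ and $\Cob(H)$ are complexes of Schur functors of $\g$ once the terms involving the bracket are dropped. In characteristic zero, a natural quasi-isomorphism of such complexes is a natural strong equivalence.

The complex $\fc$ is the Harrison complex of a free commutative algebra, so $\g\to\fc$ is a quasi-isomorphism \cite{LV}. Hence $H=S(\fc)$ is the direct sum of $U\g=S(\g)$ and a naturally contractible complex. Lemma \ref{lem:perturb}(2) gives $\kappa:\TT(H)\to\TT(U\g)$, and we set $\JJ=\kappa\circ\psi$. By \eqref{eq:cobar}, it remains to show that the inclusion $\overline G[1]\to H\subset\Cob(H)$ is a strong equivalence.

In each external degree the product defining $\Cob(H)$ is finite, so $\Cob(H)$ is the direct sum of its weight components. Terms involving the bracket lower the weight. By Lemma \ref{lem:perturb}(1), we may assume that the bracket is zero. We may also assume that $\g$ is finite-dimensional, and dualize in each weight.

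The coproduct of $H$ now involves only cobrackets. Thus the commutator in $H^*$ of two elements of $\fc^*$ is their Lie bracket. Moreover, the associated graded algebra of $H^*$ for the symmetric degree is $S(\fc^*)$. By the Poincar\'e-Birkhoff-Witt theorem, $H^*\cong U(\fc^*)$. But $\fc^*$ is the free Lie algebra on $(\overline G[1])^*$. So $H\cong T(\overline G[1])$ as a dg coalgebra, by an isomorphism equal to the identity on $\overline G[1]$. The normalized subcomplex of $\Cob(H)$ is therefore the shifted cobar-bar resolution of $\overline G$. Our inclusion is a section of its projection to $\overline G[1]$, which is a quasi-isomorphism \cite{LV}.
\end{proof}

For a dga $A$, compose \eqref{eq:TtoQ} for $H=UA$ with the algebra map $UA\to A$. This gives a dgla map $\TT(UA)\to\QQ^u(A)$.

\begin{theorem}\label{thm:unitary}
For every dga $A$, both maps
\[
\CC^u(A)\xrightarrow{\ \JJ\ }\TT(UA)\longrightarrow\QQ^u(A)
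\]
are $L_\infty$-quasi-isomorphisms. The map $\JJ$ can be normalized so that the composite $\UU^u$ satisfies $\int\circ\,\UU^u_1=\id$. Consequently, Corollary \ref{cor:quantization} also holds for unitary $r_\infty$-matrices.
\end{theorem}

\begin{proof}
As a coalgebra, $UA\cong S(A)$. So the inclusion of skew-symmetric tensors $\CC^u(A)\to\Cob(UA)$ is a strong equivalence, by Koszul duality. After integration, the second map of the theorem becomes the map $\Cob(UA)\to\CC^u(A)$ which applies $UA\to A$ and then takes the signed sum over the $n!$ cubes. Its composite with the inclusion is $\pm n!$ in arity $n$. By \eqref{eq:cobar} and Lemma \ref{lem:integration}(3), the second map is a strong equivalence.

A universal formula from $S^n(\g[-1])$ to itself contains no brackets, so it is a scalar. Hence $\int\UU^u_1$ acts in arity $n$ by a universal scalar $c_n\neq0$, with $c_1=1$. By Theorem \ref{thm:main}, $\int$ identifies the $\partial$-cohomology of $\QQ(A)$ with the Lie algebra $\CC(A)$. It therefore identifies that of $\QQ^u(A)$ with the subalgebra $\CC^u(A)$. Taking $A$ free, we find $c_{p+q-1}=c_pc_q$. So the $c_n$ define an automorphism of $\CC^u(\g)$ for every $\g$, and we precompose $\JJ$ with its inverse.
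\end{proof}

\section{From triangular $L_\infty$-bialgebras to triangular $A_\infty$-Hopf algebras}

In this section we replace the dgla by an $L_\infty$-algebra, and let the $L_\infty$-structure vary together with the $r_\infty$-matrix.

Let $\g$ be a finite-dimensional graded vector space. The $L_\infty$-algebra of \cite[Section 5]{LST}, for the shift $2$, is
\[
\LBi(\g)=\Derbar\hat S\g^*[-1]\oplus(\hat S_{\geq2}\g[-1])[1],
\]
where $\Derbar$ denotes derivations without constant term. Its MC elements with values in $\OO$ are pairs $(m,r)$ consisting of an $\OO$-linear $L_\infty$-structure and an $r_\infty$-matrix for it.

Let $x$ denote coordinates on $\g[1]$ and $p$ the conjugate momenta. Then $m$ is a formal vector field $Q(x)$ with Hamiltonian $\langle p,Q(x)\rangle$, and $r$ is a function of $p$. The equation for $r$ in \cite{LST} is obtained by applying the flow of $r$ to this Hamiltonian and setting $x=0$. The flow substitutes $x+\partial r/\partial p$ for $x$, so the equation reads
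\begin{equation}\label{eq:HJ}
d_\OO r+\big\langle p,Q(\partial r/\partial p)\big\rangle=0.
\end{equation}
For a dgla of any dimension, \eqref{eq:HJ} is the MC equation in $\CC^u$.

Let $\h$ be the free graded Lie algebra on $\overline S(\g[1])[-1]$, with the cobar differential $d$. Elements of $\Derbar\hat S\g^*[-1]$ correspond to coderivations of $\overline S(\g[1])$, so they act on $\h$ by derivations commuting with $d$. For an $L_\infty$-structure $m$, the dgla $\h_m=(\h,d+m)$ is the standard rectification of $(\g,m)$. The inclusion of generators is an $L_\infty$-quasi-isomorphism $f:(\g,m)\to\h_m$, whose components do not depend on $m$ \cite{LV}.

\begin{lem}\label{lem:push}
An $r_\infty$-matrix $r$ for $(\g,m)$ determines a unitary classical $r_\infty$-matrix $r'$ in $\h_m$ with $r'_1=0$. This holds over $\ground$ and, functorially, with values in any $\OO$. The part of $r'$ linear in $r$ is $S(f_1)r$.
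\end{lem}

\begin{proof}
Let $q$ denote the momenta for $\h[1]$, so that functions of $q$ are elements of $\hat S(\h[-1])$. Let $r'(q)$ be the critical value of
\[
\langle q,f(x)\rangle-\langle p,x\rangle+r(p)
\]
with respect to $x$ and $p$. The critical point is given by $x=\partial r/\partial p$ and $p=\partial\langle q,f(x)\rangle/\partial x$. Since $r$ is at least quadratic, iteration gives a unique solution in power series in $q$ without constant term. At this point $\partial r'/\partial q=f(x)$ and $d_\OO r'=(d_\OO r)(p)$. Let $Q'$ be the vector field of $\h_m$. Since $f$ relates $Q$ to $Q'$,
\[
\big\langle q,Q'(\partial r'/\partial q)\big\rangle=\big\langle q,Q'(f(x))\big\rangle=\langle p,Q(x)\rangle=\big\langle p,Q(\partial r/\partial p)\big\rangle.
\]
Thus \eqref{eq:HJ} for $r$ implies \eqref{eq:HJ} for $r'$. To first order in $r$, the first two terms of the critical value cancel, which gives the last claim.
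\end{proof}

\begin{defi}
A \emph{triangular $A_\infty$-Hopf algebra} over a complete cdga $\OO$ is an $\OO$-linear cocommutative dg Hopf algebra together with a homotopy twist vanishing modulo $\OO_{\geq1}$. Its \emph{quantum $r_\infty$-matrix} is the image of the twist under \eqref{eq:TtoQ}.
\end{defi}

The dg Hopf algebra $U\h$ is a resolution of $S(\g)$. An MC element of the dgla $\Der\h\ltimes\TT(U\h)$ is a deformation of its differential together with a homotopy twist, that is, a triangular $A_\infty$-Hopf algebra deforming $U\h$. An element $x\in\h$ occurs in this dgla twice: as the inner derivation $[x,-]$, and as a primitive element of $\TT(U\h)$. Both act on $\TT(U\h)$ by the same commutator. It follows that the pairs $([x,-],-x)$ form a dg ideal isomorphic to $\h$. To count these symmetries only once, we set
\[
\LHopf(\g)=\big(\Der\h\ltimes\TT(U\h)\big)/\h.
\]

\begin{theorem}\label{thm:hopf}
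The correspondence $(m,r)\mapsto(U\h_m,\JJ_*r')$ from triangular $L_\infty$-bialgebras to triangular $A_\infty$-Hopf algebras is induced by an $L_\infty$-quasi-isomorphism
\[
\LBi(\g)\to\LHopf(\g).
\]
\end{theorem}

\begin{proof}
Let $(m,r)$ be an MC element with values in $\OO$. By Proposition \ref{prop:twist}, the components of $\JJ$ commute with the derivation $m$ of $\OO\otimes\h$. So $\JJ_*r'$ is a homotopy twist for $U\h_m$. In other words, $(m,\JJ_*r')$ is an MC element of $\Der\h\ltimes\TT(U\h)$. This is functorial in $\OO$, and so defines an $L_\infty$-map. We compose it with the projection to $\LHopf(\g)$.

The linear part of the composite is a quasi-isomorphism if and only if the map
\begin{gather*}
\Derbar\hat S\g^*[-1]\oplus(\hat S_{\geq2}\g[-1])[1]\oplus\h\longrightarrow\Der\h\oplus\TT(U\h),\\
(m,r,x)\mapsto\big(m+[x,-],\ \JJ_1(S(f_1)r-x)\big)
\end{gather*}
is one. This map is triangular, so it suffices to examine its two diagonal entries. The entry $(r,x)\mapsto\JJ_1(S(f_1)r-x)$ is a quasi-isomorphism, because $f_1:\g\to\h$ and $\JJ_1$ are.

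For the other entry, identify $\Der\h$ with $\prod_{k\geq1}\Hom(S^k(\g[1])[-1],\h)$. The projection $\h\to\g$ onto the abelian dgla $\g$ is a quasi-isomorphism. Filtering by $k$, we see that it induces a quasi-isomorphism from $\Der\h$ to $\prod_k\Hom(S^k(\g[1])[-1],\g)$ with the zero differential. Its composite with $\Derbar\hat S\g^*[-1]\to\Der\h$ is an isomorphism. This completes the proof.
\end{proof}

\begin{cor}
Every triangular $L_\infty$-bialgebra $(\g,m,r)$ over $\ground$ has a quantization. Namely, there is a homotopy twist for $U\h_m$ with values in $\ground[[\hbar]]$ whose quantum $r_\infty$-matrix satisfies $\int_{\Pi_n}\alpha_n=\hbar^{n-1}r'_n+O(\hbar^n)$ for all $n$.
\end{cor}

\begin{proof}
Take the twist $\JJ_*(\sum\hbar^{n-1}r'_n)$. By naturality of $\JJ$, its quantum $r_\infty$-matrix is the one given by Theorem \ref{thm:unitary} for $A=U\h_m$.
\end{proof}

\begin{rem}
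Let $(r_k)$ be an $n$-shifted $r_\infty$-matrix in the sense of \cite{LST}, with $n$ even. Give $\hbar$ the degree $n-2$. Then $\sum\hbar^{k-1}r_k$ is a $2$-shifted $r_\infty$-matrix with values in $\ground[[\hbar]]$. So the construction applies to all even shifts, with a graded deformation parameter.
\end{rem}

\end{document}
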